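# Subspace Identification with Inputs: Efficiency for White Inputs and Impossibility for Coloured Inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether subspace identification can attain the Cramér–Rao bound in the presence of exogenous inputs, a long-standing open problem. We answer the question for the standard three-step family: regression, weighted singular value decomposition, and realization. For white inputs, we prove that canonical variate analysis is asymptotically efficient. For coloured inputs, we prove that no choice of weights or horizons gives an efficient method. The obstruction is that the sensitivity of a subspace pole estimate to the Markov parameters is a matrix function of rank one, whereas the efficient sensitivity is not. This produces a strict variance gap at every pole of a generic system with at least two states and two outputs, under generic autoregressive inputs. An explicit case study shows that the loss is unbounded already with two states, and can grow exponentially with the order.

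## I. Introduction

Linear state-space models are estimated from input/output data in two main ways: by prediction error methods and by subspace methods. Prediction error methods attain the Cramér–Rao bound under Gaussian noise, but require non-convex optimization [1]. Subspace methods use only least squares and a singular value decomposition (SVD). They estimate a Hankel-like matrix by regression, reduce its rank by a weighted SVD, and extract a realization [2]–[4]. This scheme underlies canonical variate analysis (CVA) [5], N4SID [6], MOESP [7], PARSIM [8], SSARX [9] and PBSID [10].

Whether some subspace method is asymptotically efficient in the presence of inputs is a long-standing question, stated as unresolved in [11], [12]. The weights are free matrices whose size may grow with the sample, so analysing particular algorithms cannot give a negative answer. In this work, we identify a property shared by all weights and show that it is incompatible with efficiency.

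*Accuracy of CVA:* Larimore argued that CVA is statistically optimal [13], and Bauer proved its efficiency when there is no input [14]. For white inputs, the CVA weights are the best within Larimore-type algorithms [15]. Efficiency for white inputs is often asserted, but [4] notes that a proof is missing.

*Coloured Inputs:* Chiuso compared CVA with predictor-based methods and reported that these do not reach the bound in general [10], [16]. Chiuso and Picci related poor accuracy to ill-conditioned regressions [17]. These results concern specific algorithms.

*Parametric Fitting:* One can replace the realization step by an optimally weighted fit of a parametrized model [18]. He, Qin and Hjalmarsson proved that weighted null space fitting is efficient when a canonical parametrization is admissible [11]. They describe this as progress on the open problem. The method bypasses the SVD, and leaves open whether the SVD-based family can be efficient.

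*Techniques:* We linearize the estimates, as is usual in the analysis of subspace methods [3]. We then compare them with scores in directions that leave the model, as in semiparametric efficiency theory [19, Ch. 25].

Our contributions are as follows.

**Efficiency for white inputs:** CVA attains the Cramér–Rao bound for every smooth invariant of the system (Theorem III.1).

**A lower bound for all weights and horizons:** The variance of a subspace pole estimate is at least the value of a rank-constrained interpolation problem (Theorem IV.1).

**Generic impossibility:** With at least two states and two outputs and a generic coloured input, this value strictly exceeds the Cramér–Rao bound (Theorem IV.2).

**Unbounded loss:** The ratio of the two can be arbitrarily large, even if the estimates of several subspace methods are averaged (Theorem V.1).

We consider open-loop Gaussian data, known order, and no direct feedthrough. The negative results concern the family in Definition II.2. They do not apply to methods that add a parametric fit.

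Section II defines the model and the methods. Sections III and IV treat white and coloured inputs. Section V presents the case study, and Section VI concludes. All proofs are in the Appendix.

*Notation:* The sample size is $N$. A sequence of scalars or matrices is *tame* if its norm is $O_{\mathbb P}(N^{\epsilon})$ for every $\epsilon>0$. It is *negligible* if its norm is $O_{\mathbb P}(N^{-\gamma})$ for some $\gamma>0$. We write $X\simeq Y$ if $X-Y$ is negligible. A random matrix $X$ is *admissible* if $X\simeq\bar X$ for a deterministic tame $\bar X$. Transposes carry no conjugation, $\mathrm{col}$ stacks its arguments, and $\|\cdot\|_{H^2}$ is the $\ell^2$ norm of the Taylor coefficients.

## II. Linear Systems and Subspace Methods

### A. Preliminaries

Consider the stationary system

$$x_{t+1}=Ax_t+Bu_t+Ke_t,\qquad y_t=Cx_t+e_t,$$

with $n$ states, $m$ inputs and $q$ outputs. Put $F=A-KC$ and $J=[B\ \ K]$.

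**Assumption 1.** The matrices $A$ and $F$ are Schur stable, and $(A,J,C)$ is minimal. The $e_t$ are independent $\mathcal N(0,\Omega)$ with $\Omega\succ0$. The input is a centred stationary Gaussian process independent of $e$, with spectral density bounded above and away from zero.

This assumption holds throughout. We fix $\rho<1$ larger than the spectral radius of $F$. The processes $w_t=\mathrm{col}(u_t,e_t)$ and $z_t=\mathrm{col}(u_t,y_t)$ have spectral densities bounded above and away from zero.

We treat the two usual forms of the model together:

| Form | $P$ | $v_t$ | observed part $v_t^\circ$ | $K_0$ |
|---|---|---|---|---|
| innovation | $A$ | $w_t$ | $u_t$ | $K$ |
| predictor | $F$ | $z_t$ | $z_t$ | $0$ |

In either form,

$$x_{t+1}=Px_t+Jv_t,\qquad y_t=\sum_{k\ge1}\Theta_kv_{t-k}+e_t,\qquad \Theta_k=CP^{k-1}J.$$

We set $H_0=I$ and $H_k=CP^{k-1}K_0$ for $k\geq1$. The eigenvalues of $P$ are called the *poles* of the form.

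### B. Perturbations and the Cramér–Rao Bound

A *perturbation* $\Delta=(\Delta_k)_{k\ge1}\in\ell^2$ is a direction of change of the Markov parameters $(\Theta_k)$. It need not preserve the order $n$. The resulting derivative $\psi_t$ of the one-step predictor is determined by

$$\sum_{i\ge0}H_i\psi_{t-i}=\sum_{k\ge1}\Delta_kv_{t-k}.\tag{1}$$

Write $\psi_t=\sum_{k\geq1}\Psi_kz_{t-k}$, so that $\Psi$ is the same perturbation expressed in the predictor form. The score and the Fisher norm are

$$S_N(\Delta)=\frac1{\sqrt N}\sum_{t=1}^Ne_t^\top\Omega^{-1}\psi_t,\qquad \|\Delta\|^2=\mathbb E|S_N(\Delta)|^2=\mathbb E[\psi_t^*\Omega^{-1}\psi_t].$$

This norm is equivalent to the $\ell^2$ norm. We allow complex perturbations, since poles may be complex.

The *tangent space* $\mathcal T$ consists of the derivatives of $(CP^{k-1}J)_k$ in all directions $(\dot P,\dot J,\dot C)$. By minimality, only infinitesimal changes of state basis give zero, so $\dim\mathcal T=n(m+2q)$.

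An *invariant* is a smooth function $\omega(P,J,C)$ that does not depend on the state basis, such as a simple pole. Its derivative $d\omega$ is a linear functional on $\mathcal T$, and its Cramér–Rao bound is

$$\mathrm{CRB}(\omega)=\max_{0\ne\Delta\in\mathcal T}\frac{|d\omega(\Delta)|^2}{\|\Delta\|^2}.$$

We call $\Delta$ a *test perturbation* if $\Psi_k=O(\rho^k)$. All elements of $\mathcal T$ are test perturbations. So are all finitely supported $\Delta$, because the filters from $z$ to $e$ and from $\Delta v$ to $\psi$ have state matrix $F$.

### C. Subspace Methods

Choose tame horizons $f,p>n$ such that $\sqrt N\rho^p$ is negligible. This includes fixed $f$ and the usual logarithmic growth of $p$. Define

$$Z_t=\mathrm{col}(z_{t-1},\dots,z_{t-p}),\qquad \Gamma=\mathbb E[Z_tZ_t^\top],$$

$$\mathcal O=\mathrm{col}(C,CP,\dots,CP^{f-1}),\qquad \mathcal K=[J\ \ FJ\ \cdots\ F^{p-1}J].$$

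Then $x_t=\mathcal KZ_t+F^px_{t-p}$. All regressions below use $t=1,\dots,N$.

**Step 1 (regression).** Estimate $\beta=\mathcal O\mathcal K$ without a rank constraint. The standard choices for block row $j=0,\dots,f-1$ of $\widehat\beta$ are:

- (a) Innovation form: the coefficient of $Z_t$ when $y_{t+j}$ is regressed on $Z_t$ and $u_t,\dots,u_{t+f-1}$ (CVA, N4SID, MOESP), or on $Z_t$ and $u_t,\dots,u_{t+j-1}$ (PARSIM).
- (b) Predictor form: the coefficient of $Z_t$ when $y_{t+j}$ is regressed on $Z_t$ and $z_t,\dots,z_{t+j-1}$ (PBSID).
- (c) Predictor form: $[\widehat\Theta_{j+1}\cdots\widehat\Theta_{j+p}]$, where $\widehat\Theta$ is the least-squares ARX estimate of order $p$, padded with zeros.
- (d) Predictor form: the coefficient when $y_{t+j}-\sum_{k=1}^j\widehat\Theta_kz_{t+j-k}$ is regressed on $Z_t$ (SSARX).

**Step 2 (weighted SVD).** Choose weights $W_r,W_c$. Let $U_n,V_n$ contain the $n$ dominant left and right singular vectors of $W_r\widehat\beta W_c$. Put $L=U_n^\top W_r$ and $R=W_cV_n$. Up to a change of basis, the usual estimates of $\mathcal K$ and $\mathcal O$ are $L\widehat\beta$ and $\widehat{\mathcal O}=\widehat\beta R$.

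**Step 3 (realization).** Use one of the following.

- (i) *Shift invariance*, in the form used in Step 1: $\widehat P=(L_0\widehat{\mathcal O}^{\uparrow})^{-1}L_0\widehat{\mathcal O}^{\downarrow}$. The superscripts $\uparrow$ and $\downarrow$ delete the last and the first block row, respectively. Least squares corresponds to $L_0=(\widehat{\mathcal O}^{\uparrow})^\top$.
- (ii) *State regression*, in either form: put $\widehat x_t=L\widehat\beta Z_t$, and let $\widehat P$ be the coefficient of $\widehat x_t$ when $\widehat x_{t+1}$ is regressed on $(\widehat x_t,v_t^\circ)$.

We need only one property of Step 1. The vector $\mathcal Ox_t$ is the free response of the system. Its derivative in a direction $\Delta$, with the past data held fixed, is $g_t=h_t-\mathcal O\chi_t$, where

$$h_{t,j}=\sum_{k\ge1}\Delta_{j+k}v_{t-k}\quad(0\le j<f),\qquad \chi_t=\sum_{k\ge1}P^{k-1}K_0\psi_{t-k}.$$

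**Definition II.1.** An estimate $\widehat\beta$ is *regular* if $\sqrt N(\widehat\beta-\beta)\simeq\Lambda$, where $\Lambda$ satisfies two conditions.

1. Its entries are polynomials of degree at most two in the Gaussian process $w$, with tame $L^2$ norms.
2. For every test perturbation, $\mathbb E[\Lambda S_N(\Delta)]Z_t-g_t$ is negligible in $L^2$.

In other words, to first order the estimate follows the true free response, whether or not the order stays equal to $n$.

**Definition II.2.** A *subspace method* is a regular estimate $\widehat\beta$ followed by Step 3(i) or 3(ii). The matrices $L,R,L_0$ that it uses are arbitrary, provided that $(L\mathcal O)^{-1}L$, $R(\mathcal KR)^{-1}$ and $(L_0\mathcal O^{\uparrow})^{-1}L_0$ are admissible.

These normalizations change only the state basis. We therefore assume $L\mathcal O=\mathcal KR=L_0\mathcal O^{\uparrow}=I$, and we normalize $\bar L,\bar R,\bar L_0$ in the same way. Admissibility allows data-dependent weights, but prevents a different estimator from being hidden in them.

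**Proposition II.1 (The Family Contains the Standard Methods).** *The estimates (a)–(d) are regular. If $W_r,W_c$ are admissible and $1/\sigma_n(\bar W_r\beta\bar W_c)$ is tame, then the normalized $L$ and $R$ of Step 2 are admissible, and so is the least-squares $L_0$.*

The CVA, N4SID and MOESP weights are powers $\pm\frac12$ of sample covariance matrices whose population eigenvalues are bounded above and away from zero. They therefore satisfy the hypothesis. Weights may also be rectangular. Thus MOESP with a fixed past horizon is covered whenever it satisfies the usual rank condition, since its regression matrix is $\widehat\beta$ times a sample regression matrix.

## III. White Inputs

CVA uses the first regression in (a). Its weights are $W_r=\widehat\Sigma_Y^{-1/2}$ and $W_c=\widehat\Sigma_Z^{1/2}$. Here $\widehat\Sigma_Y$ and $\widehat\Sigma_Z$ are the sample covariances of $\mathrm{col}(y_t,\dots,y_{t+f-1})$ and $Z_t$ after regression on $u_t,\dots,u_{t+f-1}$.

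It obtains $\widehat C$ by regressing $y_t$ on $\widehat x_t$, and $(\widehat A,\widehat B,\widehat K)$ by regressing $\widehat x_{t+1}$ on $(\widehat x_t,u_t,y_t-\widehat C\widehat x_t)$. This is Step 3(ii) in the predictor form, with $\widehat A=\widehat F+\widehat K\widehat C$.

**Theorem III.1 (Efficiency of CVA).** *Let the input be white, and let $\sqrt N\rho^f$ be negligible. For every real invariant $\omega$, the CVA estimate satisfies*

$$\sqrt N(\widehat\omega-\omega)\Rightarrow\mathcal N(0,\mathrm{CRB}(\omega)).$$

*The estimates of the simple eigenvalues of $A$ are also efficient if Step 3(ii) is carried out in the innovation form.*

## IV. Coloured Inputs

### A. Problem Setup

Fix a form and a simple pole $\lambda$. A *sensitivity* is a sequence $M=(M_k)_{k\ge1}\in\ell^2$ of $q\times(m+q)$ matrices. Define

$$\langle M,\Delta\rangle=\sum_{k\geq1}\mathrm{tr}(M_k^\top\Delta_k),\qquad \|M\|_*=\sup_{\|\Delta\|\le1}|\langle M,\Delta\rangle|,\qquad M(s)=\sum_{k\geq1}M_ks^{k-1}.$$

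The *rank* of $M$ is the largest rank of $M(s)$ for $|s|<1$. We call $M$ *unbiased* if $\langle M,\Delta\rangle=d\lambda(\Delta)$ for all $\Delta\in\mathcal T$.

There is a unique unbiased sensitivity $M^\star$ of least norm. It vanishes on the orthogonal complement of $\mathcal T$, and $\|M^\star\|_*^2=\mathrm{CRB}(\lambda)$. We compare this value with

$$V_d(\lambda)=\inf\{\|M\|_*^2:\ M\text{ unbiased},\ \operatorname{rank}M\le d\}.$$

The quantity $V_d$ depends only on the system and the input spectrum.

### B. Main Results

**Theorem IV.1 (Rank Bound).** *Let $\widehat\lambda$ be the eigenvalue of $\widehat P$ nearest to $\lambda$, computed by any subspace method. If $\sqrt N(\widehat\lambda-\lambda)$ converges in distribution along a subsequence to $G$, then*

$$\mathbb E|G|^2\ge V_1(\lambda).$$

*For a fixed affine combination of $d$ such estimates, the same statement holds with $V_d(\lambda)$. Moreover, $V_1(\lambda)>\mathrm{CRB}(\lambda)$ if and only if $\operatorname{rank}M^\star\ge2$.*

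The reason is that a pole estimate uses, to first order, one scalar combination of future outputs and one scalar instrument. The weights determine these two filters, but cannot supply a second pair.

**Theorem IV.2 (Generic Inefficiency).** *Fix $n\ge2$, $q\ge2$, $m\ge1$ and $\nu\ge2$. Let the input be a stable autoregression of order $\nu$, with coefficients $\Phi_1,\dots,\Phi_\nu$ and innovation covariance $\Sigma\succ0$. There is a non-zero polynomial $\pi$ in*

$$\vartheta=(A,B,C,K,\Omega,\Phi_1,\dots,\Phi_\nu,\Sigma)$$

*with the following property. If Assumption 1 holds and $\pi(\vartheta)\ne0$, then in both forms every pole is simple and satisfies $V_1(\lambda)>\mathrm{CRB}(\lambda)$.*

Outside a closed set of measure zero, every subspace method is therefore inefficient for every eigenvalue of the matrix $\widehat P$ that it extracts. The gap is uniform over weights and horizons, so no sequence of methods approaches the bound either.

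**Remark IV.1.** For $q=1$ the rank constraint is vacuous. This agrees with the efficient single-output realization in [11], [12].

## V. Case Study: Unbounded Loss

Fix $n\ge2$, $\delta\in(0,1)$, and distinct $\lambda_2,\dots,\lambda_n\in(0,\delta]$. Put $\lambda_1=0$, and let $\varepsilon_j$ be the unit vectors of $\mathbb R^n$. For $\eta\in(0,1)$, take $m=q=n$ and

$$A=\mathrm{diag}(\lambda_1,\dots,\lambda_n),\quad C=[c_1\cdots c_n],\quad B=C^\top,\quad K=0,\quad\Omega=I,$$

where $c_1=\varepsilon_1$ and $c_j=\varepsilon_1+\eta\varepsilon_j$ for $j\ge2$.

The input channels are independent. The first is unit white noise. Each of the others satisfies

$$u_t^j=\tau u^j_{t-2}+\text{unit white noise},\qquad \tau=\sqrt{1-\eta^5}.$$

Assumption 1 holds, and $P=A$ in both forms.

**Theorem V.1 (Unbounded Loss).** *For all sufficiently small $\eta$, in both forms and for every $1\le d<n$,*

$$V_d(\lambda_1)\ge\tfrac13\,\delta^{-2(n-d)}\,\mathrm{CRB}(\lambda_1).$$

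With $n=2$ and $\delta\to0$, the loss of every subspace method is unbounded. With $\delta=\frac12$, it is at least $4^{n-1}/3$.

The mechanism is as follows. For $j\ge2$, the channel from input $j$ to output $j$ contains only the pole $\lambda_j$, and its strongly coloured input determines that pole almost exactly. An efficient estimator uses this information when it separates $\lambda_1$ from the other poles in the first channel. Its sensitivity is nearly diagonal of full rank. A sensitivity of rank $d$ can use only $d-1$ of the extra channels.

**Remark V.1.** A large loss requires a strongly coloured input. Suppose the input spectral density lies between those of white noises with covariances $\underline cI$ and $\overline cI$. The squared Fisher norm is then between one and $\overline c/\underline c$ times its value for the first white noise. For white noise, Theorems III.1 and IV.1 give $V_1=\mathrm{CRB}$. Hence $V_1\le(\overline c/\underline c)\,\mathrm{CRB}$ in general.

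## VI. Conclusion

Within the three-step family, an efficient method exists for white inputs, and none exists for generic multi-output systems with coloured inputs. In the latter case, an efficient method must leave the family, for example by adding a parametric fit. It remains to compute $V_1$ in practice and to determine when weights attaining it exist.

## Appendix

We use two elementary facts.

First, the sample covariance of two jointly stationary Gaussian processes with tame spectral densities has variance $N^{-1}$ times a tame factor. Our regressors are subvectors of the process $z$, or the vector $\varphi_t=\mathrm{col}(x_t,v_t^\circ)$. Their covariances have eigenvalues bounded away from zero; for $\varphi_t$ this uses controllability. Hence the sample covariance matrices and their inverses are within a tame multiple of $N^{-1/2}$ of their population values.

Second, let $\mathcal F_t$ be generated by the whole input and by $(e_s)_{s\le t}$. If $\xi_t$ is stationary, square integrable and $\mathcal F_{t+i-1}$-measurable, with $0\le i\le f$, then orthogonality of martingale differences gives

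$$\mathbb E\Big[\Big(\frac1{\sqrt N}\sum_{t=1}^Ne_{t+i}\xi_t^\top\Big)S_N(\Delta)\Big]=\Big(1-\frac iN\Big)\mathbb E[\psi_{t+i}\xi_t^\top].\tag{2}$$

Superscripts $A$ and $F$ distinguish the two forms. Let $T$ be the lower triangular block Toeplitz matrix of $H^A_0,\dots,H^A_{f-1}$. Then $\mathcal O^A=T\mathcal O^F$, and $T$ and $T^{-1}$ are bounded uniformly in $f$.

**Lemma A.1 (Free Response).** *Let $\Delta$ be a test perturbation.*

*(i) For $0\le j<f$,*

$$\sum_{i=0}^jH_{j-i}\psi_{t+i}=g_{t,j}+\sum_{k=1}^j\Delta_kv_{t+j-k}.$$

*(ii) There is a tame matrix $X$ with $g_t^A=Tg_t^F+Xx_t$. In both forms, $g_t$ is a linear function of $Z_t$ up to a negligible $L^2$ error.*

*(iii) If $\Delta\in\mathcal T$ is generated by $(\dot P,\dot J,\dot C)$, then*

$$h_t=\dot{\mathcal O}x_t+\mathcal Ox_t^\circ,\qquad x^\circ_{t+1}=Px_t^\circ+\dot Px_t+\dot Jv_t.$$

*Moreover, $\dot x_t=x_t^\circ-\chi_t$ is the derivative of the state with the data $z$ held fixed.*

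*Proof.* For (i), write (1) at time $t+j$ and separate the terms before time $t$. They equal $CP^j\chi_t$ on the left and $h_{t,j}$ on the right.

For (ii), compare (i) in the two forms. Each of $z_t,\dots,z_{t+f-2}$ is a linear function of $x_t$ and $w_t,\dots,w_{t+f-2}$. So, for some tame $X$, the vector $g_t^A-Tg_t^F-Xx_t$ is a linear function of $w_t,\dots,w_{t+f-2}$. It also lies in the closed span of $(w_s)_{s<t}$. The spectral density of $w$ is bounded away from zero, so these two spaces meet only in zero. The last claim follows from $g^F_{t,j}=\sum_k\Psi_{j+k}z_{t-k}$ and $x_t=\mathcal KZ_t+F^px_{t-p}$.

For (iii), differentiate $\Theta_{j+k}=(CP^j)(P^{k-1}J)$. Then differentiate the state equation, using $\dot e_t=-\psi_t$ and $\chi_{t+1}=P\chi_t+K_0\psi_t$. ∎

*Proof of Proposition II.1.* In (a) and (b), $y_{t+j}$ is the sum of four terms: $\beta_jZ_t$, a linear function of the additional regressors, $\sum_{i\le j}H_{j-i}e_{t+i}$, and $CP^jF^px_{t-p}$. The last remains negligible after multiplication by $\sqrt N$.

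Let $\widetilde Z_t$ be the linear function of the regressors that satisfies $\mathbb E[Z_t\widetilde Z_t^\top]=I$ and is uncorrelated with the additional regressors. The linear term of row $j$ is

$$\Lambda_j=\frac1{\sqrt N}\sum_t\sum_{i=0}^jH_{j-i}e_{t+i}\widetilde Z_t^\top.$$

In (a), $\widetilde Z_t$ is $\mathcal F_{t-1}$-measurable. In (b), only $i=j$ occurs and $\widetilde Z_t$ is $\mathcal F_{t+j-1}$-measurable. Thus (2) applies. In both cases $v_t,\dots,v_{t+j-1}$ are uncorrelated with $\widetilde Z_t$, so Lemma A.1(i) gives

$$\mathbb E[\Lambda_jS_N]\simeq\mathbb E[g_{t,j}\widetilde Z_t^\top].$$

Regularity now follows from Lemma A.1(ii).

The ARX estimate is row $0$ of (b). Hence the linear term of $\widehat\Theta_k$ has covariance $\Psi_k$ with the score, up to a negligible error. The omitted $\Theta_k$ and $\Psi_k$ are $O(\rho^p)$. This proves regularity of (c). For (d), the same calculation gives

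$$\mathbb E[\Lambda_jS_N]\simeq\mathbb E\Big[\Big(\psi_{t+j}-\sum_{k=1}^j\Psi_kz_{t+j-k}\Big)Z_t^\top\Big]\Gamma^{-1}=\mathbb E[g_{t,j}Z_t^\top]\Gamma^{-1}.$$

For Step 2, we use Wedin's theorem [20]. If a rank-$n$ matrix with least non-zero singular value $\sigma$ is perturbed by $E$, with $\|E\|\le\sigma/2$, then its dominant singular projectors move by at most $2\|E\|/\sigma$. Hence $U_nU_n^\top$ differs negligibly from the projector onto the range of $\bar W_r\mathcal O$. Since $1/\sigma_n(\bar W_r\mathcal O)$ is tame, the normalized $L$ satisfies

$$L=(U_nU_n^\top W_r\mathcal O)^\dagger U_nU_n^\top W_r\simeq(\bar W_r\mathcal O)^\dagger\bar W_r.\tag{3}$$

The argument for $R$ is the transpose of this one. Finally, $\widehat{\mathcal O}\simeq\mathcal O$, so the normalized least-squares $L_0$ satisfies $L_0\simeq(\mathcal O^\uparrow)^\dagger$. ∎

The next lemma contains the rank-one obstruction.

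**Lemma A.2 (Rank-One Sensitivity).** *For every subspace method, $\sqrt N(\widehat\lambda-\lambda)\simeq G_N$, where $G_N$ is a polynomial of degree at most two in $w$. There are sensitivities $M^N$ of rank at most one such that*

$$\mathbb E[G_NS_N(\Delta)]=\langle M^N,\Delta\rangle+o(1)$$

*for every test perturbation, and $\langle M^N,\Delta\rangle\to d\lambda(\Delta)$ for every $\Delta\in\mathcal T$.*

*Proof.* Choose eigenvectors with $\ell^\top P=\lambda\ell^\top$, $Pr=\lambda r$ and $\ell^\top r=1$. Then $d\lambda=\ell^\top\dot Pr$. In both cases below $\sqrt N(\widehat P-P)$ is tame, so

$$\sqrt N(\widehat\lambda-\lambda)\simeq\ell^\top\sqrt N(\widehat P-P)r.$$

*Shift invariance.* We have $\widehat{\mathcal O}=\mathcal O+(\widehat\beta-\beta)R$, $L_0\mathcal O^\uparrow=I$ and $L_0\mathcal O^\downarrow=P$. We may therefore take

$$G_N=a^\top\Lambda\bar Rr,\qquad a^\top=\ell^\top\big([0\ \ \bar L_0]-\lambda[\bar L_0\ \ 0]\big),$$

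and $a^\top\mathcal O=0$. Put $\zeta_t=Z_t^\top\Gamma^{-1}\bar Rr$, so that $\mathbb E[Z_t\zeta_t]=\bar Rr$. By regularity,

$$\mathbb E[G_NS_N]\simeq\mathbb E[a^\top g_t\zeta_t]=\mathbb E[a^\top h_t\zeta_t]=\sum_{j=0}^{f-1}\sum_{k\ge1}a_j^\top\Delta_{j+k}b_k,\tag{4}$$

where $b_k=\mathbb E[v_{t-k}\zeta_t]$. The last expression is $\langle M^N,\Delta\rangle$ for

$$M^N(s)=\Big(\sum_ja_js^j\Big)\Big(\sum_kb_ks^{k-1}\Big)^\top,\tag{5}$$

which has rank at most one.

For $\Delta\in\mathcal T$, Lemma A.1(iii) gives $a^\top h_t=a^\top\dot{\mathcal O}x_t$. Also $\mathbb E[x_t\zeta_t]\simeq\mathcal K\bar Rr=r$. Since $\dot{\mathcal O}^\downarrow=\dot{\mathcal O}^\uparrow P+\mathcal O^\uparrow\dot P$, we obtain $a^\top\dot{\mathcal O}r=\ell^\top\dot Pr$, as required.

*State regression.* The state error is

$$\widetilde x_t=\widehat x_t-x_t=L(\widehat\beta-\beta)Z_t-F^px_{t-p}.$$

Let $J^\circ$ be the columns of $J$ that multiply $v_t^\circ$. Then

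$$\widehat x_{t+1}=P\widehat x_t+J^\circ v_t^\circ+K_0e_t+\widetilde x_{t+1}-P\widetilde x_t.$$

Expanding the least-squares formula gives

$$\sqrt N[\widehat P-P\ \ \ \widehat J^\circ-J^\circ]\simeq\Big(\frac{K_0}{\sqrt N}\sum_te_t\varphi_t^\top+\bar L\Lambda\,\mathbb E[Z_{t+1}\varphi_t^\top]-P\bar L\Lambda\,\mathbb E[Z_t\varphi_t^\top]\Big)\mathbb E[\varphi_t\varphi_t^\top]^{-1}.\tag{6}$$

Let $G_N$ be the right side multiplied by $\ell^\top$ on the left and by $\mathrm{col}(r,0)$ on the right. Put

$$\zeta_t=\varphi_t^\top\mathbb E[\varphi_t\varphi_t^\top]^{-1}\mathrm{col}(r,0).$$

Then $\mathbb E[x_t\zeta_t]=r$ and $\mathbb E[v_t\zeta_t]=0$. In the innovation form, the second identity also uses the independence of $e_t$ and $\varphi_t$. Consequently,

$$\mathbb E[(x_{t+1}-\lambda x_t)\zeta_t]=0.\tag{7}$$

If Steps 1 and 3 use the same form, put $a^\top=\ell^\top\bar L$. Otherwise, use Lemma A.1(ii) to convert $g_t$ to the form of Step 3. This multiplies $\ell^\top\bar L$ by $T^{\pm1}$, which defines $a^\top$. It also adds a linear function of $x_t$, whose contribution vanishes by (7).

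In either case $a^\top\mathcal O=\ell^\top$. By regularity and (2),

$$\mathbb E[G_NS_N]\simeq\mathbb E\big[(\ell^\top K_0\psi_t+a^\top g_{t+1}-\lambda a^\top g_t)\zeta_t\big]=\mathbb E\big[a^\top(h_{t+1}-\lambda h_t)\zeta_t\big].$$

The equality holds because $\ell^\top(\chi_{t+1}-\lambda\chi_t)=\ell^\top K_0\psi_t$. We again have the form (4)–(5), now with

$$b_k=\mathbb E[(v_{t+1-k}-\lambda v_{t-k})\zeta_t].$$

For $\Delta\in\mathcal T$, Lemma A.1(iii) and (7) reduce the expression to $\mathbb E[\ell^\top(\dot Px_t+\dot Jv_t)\zeta_t]=\ell^\top\dot Pr$. ∎

*Proof of Theorem III.1.* Work in the predictor form, so that $\varphi_t=\mathrm{col}(x_t,z_t)$. Define

$$\mu_t=\sum_{j\ge0}(F^j)^\top C^\top\Omega^{-1}e_{t+j},\qquad Q=\sum_{j\ge0}(F^j)^\top C^\top\Omega^{-1}CF^j\succ0.$$

For a tangent direction we have $\psi_t=\dot Cx_t+C\dot x_t$ and $\dot x_{t+1}=F\dot x_t+[\dot F\ \dot J]\varphi_t$. Exchanging the order of summation gives

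$$S_N(\Delta)=\frac1{\sqrt N}\sum_t\big(e_t^\top\Omega^{-1}\dot Cx_t+\mu_{t+1}^\top[\dot F\ \dot J]\varphi_t\big)+o_{L^2}(1).$$

Thus every entry of

$$\Xi_0=\frac1{\sqrt N}\sum_te_tx_t^\top,\qquad \Xi_1=\frac1{\sqrt N}\sum_t\mu_{t+1}\varphi_t^\top$$

is the score of an element of $\mathcal T$, up to $o_{L^2}(1)$. We show that the estimation error is a linear function of $\Xi_0$ and $\Xi_1$.

Since the input is white, the population value of $\widehat\Sigma_Y$ is

$$\mathcal O^A\,\mathbb E[x_tx_t^\top](\mathcal O^A)^\top+T(I\otimes\Omega)T^\top.$$

By the matrix inversion lemma, the first summand does not affect the left inverse (3). Hence

$$\bar L\simeq Q^{-1}(\mathcal O^F)^\top(I\otimes\Omega^{-1})T^{-1}.$$

Whiteness also gives $\widetilde Z_t=\Gamma^{-1}Z_t$ in the proof of Proposition II.1. Therefore

$$\bar L\Lambda\simeq Q^{-1}\frac1{\sqrt N}\sum_t\mu_tZ_t^\top\Gamma^{-1}.$$

Up to a negligible error, $\varphi_{t-1}$ is a linear function of $Z_t$. Since $x_t=[F\ J]\varphi_{t-1}$, it follows that

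$$\bar L\Lambda\,\mathbb E[Z_{t+1}\varphi_t^\top]\simeq Q^{-1}\Xi_1,\qquad \bar L\Lambda\,\mathbb E[Z_tx_t^\top]\simeq Q^{-1}\Xi_1[F\ J]^\top.$$

Whiteness, used once more, gives $\mathbb E[Z_t\varphi_t^\top]=\mathbb E[Z_tx_t^\top][I\ \ 0\ \ C^\top]$. So (6) is asymptotically a fixed linear function of $\Xi_1$. Similarly,

$$\sqrt N(\widehat C-C)\simeq\big(\Xi_0-C\bar L\Lambda\,\mathbb E[Z_tx_t^\top]\big)\mathbb E[x_tx_t^\top]^{-1}.\tag{8}$$

We conclude that $\sqrt N(\widehat\omega-\omega)=S_N(\Delta^\omega)+o_{\mathbb P}(1)$ for some fixed $\Delta^\omega\in\mathcal T$.

It remains to identify $\Delta^\omega$. For $\Delta\in\mathcal T$, Lemma A.1(iii) gives $\bar Lg_t^A=\dot x_t+Xx_t$, with $X=\bar L\dot{\mathcal O}^A$. By regularity and (2), the covariances of the right sides of (6) and (8) with $S_N(\Delta)$ are, up to negligible errors,

$$[\dot F+XF-FX\ \ \ \dot J+XJ]\qquad\text{and}\qquad\dot C-CX.$$

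These differ from $(\dot F,\dot J,\dot C)$ by an infinitesimal change of basis, which does not affect $\omega$. Hence $\Delta^\omega$ represents $d\omega$ in the Fisher inner product, and $\|\Delta^\omega\|^2=\mathrm{CRB}(\omega)$. The central limit theorem for stationary ergodic martingale differences gives the first claim.

In the innovation form, $x_t$ and $u_t$ are uncorrelated. The $\widehat A$ block of (6) is then again a linear function of $\Xi_0$ and $\Xi_1$. By Lemma A.2, the corresponding pole estimate has covariance $d\lambda(\Delta)$ with each tangent score. The same conclusion follows. ∎

*Proof of Theorem IV.1.* Apply Lemma A.2. For an affine combination of $d$ estimates, combine the corresponding $G_N$ and $M^N$. The result satisfies the same relations, with $\operatorname{rank}M^N\le d$.

A real polynomial $X$ of degree at most two in Gaussian variables satisfies $\|X\|_{L^4}\le3\|X\|_{L^2}$ [21, Ch. 5]. Apply this to the real and imaginary parts of $G_N$. Along the given subsequence, $G_N$ is tight, so the Paley–Zygmund inequality bounds its $L^2$ norm. Its $L^4$ norm is then bounded too, and so $\mathbb E|G_N|^2\to\mathbb E|G|^2$.

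By Cauchy–Schwarz, the functional $\Delta\mapsto\mathbb E[G_NS_N(\Delta)]$ has norm at most $\|G_N\|_{L^2}$. Along a further subsequence, these functionals converge weakly to a sensitivity $M$ with $\|M\|_*^2\le\mathbb E|G|^2$. By Lemma A.2, $M$ is unbiased.

Finitely supported perturbations are test perturbations, so $M_k^N\to M_k$ for every $k$. Each Taylor coefficient of a minor of $M^N(s)$ is a polynomial in finitely many $M_k^N$. Hence all minors of order $d+1$ of $M(s)$ vanish. Thus $\operatorname{rank}M\le d$, and $\mathbb E|G|^2\ge V_d(\lambda)$.

The same weak compactness argument shows that the infimum $V_1$ is attained whenever it is finite. The last claim then follows from the uniqueness of $M^\star$. ∎

*Proof of Theorem V.1.* Put $\kappa=\prod_{j\ge2}\lambda_j^{-2}$.

*Reduction to interpolation.* Consider the *reduced problem* in which only $(A,B,C)$ vary and perturbations act only on the input columns. Since $K=0$, its squared norm is $\mathbb E\|\sum_k\Delta_ku_{t-k}\|^2$ in both forms. Restricting an unbiased sensitivity to the input columns preserves unbiasedness for this problem, and increases neither its rank nor its norm.

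Up to a change of basis, $\dot A$ is diagonal. Also $\langle M,(c\lambda^{k-1}b^\top)_k\rangle=c^\top M(\lambda)b$. Unbiasedness in the reduced problem is therefore equivalent to

$$M(\lambda_j)c_j=0,\qquad c_j^\top M(\lambda_j)=0,\qquad c_j^\top M'(\lambda_j)c_j=\mathbf 1_{\{j=1\}},\qquad 1\le j\le n,\tag{9}$$

where the prime denotes differentiation in $s$.

The squared dual norm is a sum over the entries of $M$. An entry $\phi(s)=\sum_k\phi_ks^{k-1}$ in the first column contributes $\|\phi\|_{H^2}^2$. In any other column, the primal norm is $\|\Delta(s)/(1-\tau s^2)\|_{H^2}$, so the entry contributes

$$\sum_{k\ge1}|\phi_k-\tau\phi_{k+2}|^2.\tag{10}$$

*Upper bound on the Cramér–Rao bound.* Take $M$ diagonal, with

$$M_{11}(s)=s\prod_{j\ge2}\frac{\lambda_j-s}{\lambda_j(1-\lambda_js)},\qquad M_{jj}(s)=-\frac{M_{11}'(\lambda_j)}{\eta^2}\,\frac{(1-\tau\lambda_j^2)(s-\lambda_j)}{1-\tau s^2}.$$

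This satisfies (9), and $\|M_{11}\|_{H^2}^2=\kappa$. For $\phi=(\alpha_0+\alpha_1s)/(1-\tau s^2)$, the sum (10) equals $(1-\tau^2)(|\alpha_0|^2+|\alpha_1|^2)$. Each $M_{jj}$ with $j\ge2$ therefore contributes $O(\eta^5\eta^{-4})=O(\eta)$.

Adding zero noise columns gives $\mathrm{CRB}(\lambda_1)\le\kappa+O(\eta)$ for the pole of $A$.

The derivative of the pole of $F=A-KC$ has the additional term $-\dot K_{11}$. In the innovation coordinates, this term is represented by the noise columns $-(M_{11}(s)/s)\,\varepsilon_1\varepsilon_1^\top$, whose squared norm is $\kappa$. The Cramér–Rao bound of an invariant does not depend on the coordinates. Hence, in both forms,

$$\mathrm{CRB}(\lambda_1)\le2\kappa+O(\eta).\tag{11}$$

*Lower bound under the rank constraint.* Let $\eta\to0$ along a sequence. Suppose that $M=M^\eta$ satisfies (9), has rank at most $d$, and has bounded dual norm. Below, "bounded" means uniformly bounded on each compact subset of the unit disc, for all small $\eta$. The entries of the first column are bounded.

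If (10) is bounded, then

$$(\tau-s^2)\phi(s)=\tau(\phi_1+\phi_2s)-s^2\sum_{k\geq1}(\phi_k-\tau\phi_{k+2})s^{k-1},$$

and the last series is bounded in $H^2$. Such a $\phi$ is therefore bounded as soon as its values at two distinct fixed points are bounded. The same holds if its value and derivative at one fixed point are bounded. We apply this three times, with $i,j\ge2$ and $i\ne j$.

1. By (9), $M_{1j}(0)=0$ and $M_{1j}(\lambda_j)=-\eta M_{jj}(\lambda_j)=M_{j1}(\lambda_j)$. Hence $M_{1j}$ is bounded.
2. By (9), $\eta M_{ij}(\lambda_j)=-M_{i1}(\lambda_j)$ and $\eta M_{ij}(\lambda_i)=-M_{1j}(\lambda_i)$. Hence $\eta M_{ij}$ is bounded.
3. By item 1, $\eta^2M_{jj}(\lambda_j)=O(\eta)$. By (9),
$$\eta^2M_{jj}'(\lambda_j)=-M_{11}'(\lambda_j)-\eta(M_{1j}'+M_{j1}')(\lambda_j).$$
Hence $\eta^2M_{jj}$ is bounded.

Let $E_\eta=\mathrm{diag}(1,\eta,\dots,\eta)$. The off-diagonal entries of $E_\eta ME_\eta$ are $O(\eta)$. By Montel's theorem, a subsequence converges locally uniformly to $\mathrm{diag}(\phi^1,\dots,\phi^n)$, of rank at most $d$. Passing to the limit in (9) gives

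$$\phi^1(0)=0,\qquad(\phi^1)'(0)=1,\qquad\phi^1(\lambda_j)=0,\qquad(\phi^1)'(\lambda_j)=-(\phi^j)'(\lambda_j)\quad(j\ge2).$$

Since $\phi^1\not\equiv0$, at least $n-d$ of the functions $\phi^2,\dots,\phi^n$ vanish identically. For these indices, $\lambda_j$ is a double zero of $\phi^1$.

Divide $\phi^1(s)/s$ by the Blaschke factors of all these zeros, counted with multiplicity, and evaluate at $0$. The division preserves the $H^2$ norm, so

$$\|\phi^1\|_{H^2}^2\ge\kappa\,\delta^{-2(n-d)}.$$

By Fatou's lemma, $\liminf\|M^\eta\|_*^2\ge\|\phi^1\|_{H^2}^2$ along the subsequence. Therefore

$$\liminf_{\eta\to0}V_d(\lambda_1)\ge\kappa\,\delta^{-2(n-d)},$$

both in the reduced problem and in the two full problems. Together with (11), this proves the theorem. ∎

*Proof of Theorem IV.2.* Fix a form. We first construct one parameter value at which $M^\star$ has rank at least two, and then extend this to generic parameters.

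*A witness.* Take the reduced problem above with $n=2$, $\delta=\frac12$ and a small fixed $\eta$. Its unconstrained value is at most $\kappa+O(\eta)$, and its rank-one value is at least $3\kappa$. Its optimal sensitivity therefore has rank two. We modify this problem in three steps.

First, pass to $m$ inputs and $q$ outputs. Set $\Omega=I$, and take independent input channels, the first coloured as in Section V and the others white. Use the auxiliary norm

$$\|\Delta\|_0^2=\mathbb E\Big\|\sum_k\Delta_kw_{t-k}\Big\|^2.$$

In $J$, place the white column of the reduced problem at the first noise channel and the coloured column at the first input channel. Pad $J$ and $C$ with zeros. The norm splits over entries. The additional tangent directions are supported on the padded entries, and $d\lambda$ vanishes on them. So the optimal sensitivity is the previous one padded with zeros.

Second, add $n-2$ distinct real modes with non-zero input and output vectors, and let their poles tend to $1$. The tangent space becomes $\mathcal T+\mathcal T'$, with $d\lambda=0$ on $\mathcal T'$. The entries of elements of $\mathcal T'$ lie in the span $\mathcal H$ of the sequences $(\lambda_j^{k-1})_k$ and $((k-1)\lambda_j^{k-2})_k$, taken over the new poles.

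For $|s|<1$, the $\ell^2$ projection of $(s^{k-1})_k$ onto $\mathcal H$ has squared norm

$$\frac{1-|\mathsf b(s)|^2}{1-|s|^2},$$

where $\mathsf b$ is the Blaschke product with double zeros at the new poles. This tends to zero. Such sequences span a dense subspace, so the projections onto $\mathcal H$ tend strongly to zero.

Since $\|\cdot\|_0$ is equivalent to the $\ell^2$ norm, $\mathcal T'$ becomes asymptotically orthogonal to the fixed finite-dimensional space $\mathcal T$. The representer of $d\lambda$, and hence the optimal sensitivity, converges to the previous one. Having rank at least two is an open condition, so we can fix the new poles while keeping this property.

Third, replace $J$ by $\sigma J$ and let $\sigma\to0$. The tangent space is unchanged, and $d\lambda$ is multiplied by $1/\sigma$. Both $A$ and $F$ are stable for small $\sigma$. The filter $\sum_kH_ks^k$ and the filter from $w$ to $z$ tend uniformly to the identity, so the Fisher inner product tends to that of $\|\cdot\|_0$. Thus $\sigma M^\star$ converges to a sensitivity of rank at least two. A small $\sigma>0$ gives a witness $\vartheta_0$ that satisfies Assumption 1.

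*Genericity.* Choose $n(m+2q)$ coordinate directions of $(P,J,C)$ whose images $\Delta^i$ form a basis of $\mathcal T$ at $\vartheta_0$. Let $\mathcal I$ be their Gram matrix, and let $(\cdot,\cdot)$ be the bilinear Fisher product. Wherever $\det\mathcal I\ne0$,

$$\langle M^\star,\Delta\rangle=\sum_{i,j}d\lambda(\Delta^i)\,(\mathcal I^{-1})_{ij}\,(\Delta^j,\Delta).$$

To obtain a coefficient of $M^\star$, take $\Delta$ with a single unit entry. All the inner products are then computed from $\Omega^{-1}$ and from stationary covariances of stable finite-dimensional systems driven by white noise. These covariances solve Lyapunov equations. The inner products therefore belong to $\mathbb Q(\vartheta)$, with denominators that do not vanish at $\vartheta_0$.

Let $D(\lambda)=\det(\lambda I-P)$. At a simple pole,

$$D'(\lambda)\,d\lambda=\mathrm{tr}\big(\mathrm{adj}(\lambda I-P)\dot P\big).$$

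Choose a Taylor coefficient of a $2\times2$ minor of $M^\star(s)$ that is non-zero at the witness. After multiplication by $D'(\lambda)^2$, it is a polynomial $Y(\lambda)\in\mathbb Q(\vartheta)[\lambda]$. It is non-zero at a root of $D$ when $\vartheta=\vartheta_0$. Since $D$ is monic, it follows that $D$ does not divide $Y$.

The polynomial $D$ is irreducible over $\mathbb Q(\vartheta)$. Indeed, $P$ can be specialized to the companion matrix of an irreducible rational polynomial, and Gauss's lemma applies. Hence the resultant of $D$ and $Y$ is a non-zero rational function of $\vartheta$.

Let $\pi$ be the product, over both forms, of the numerator of this resultant, the numerator of $\det\mathcal I$, the discriminant of $D$, and all denominators used. If $\pi(\vartheta)\ne0$, then every pole is simple and has $Y(\lambda)\ne0$. Thus $\operatorname{rank}M^\star\ge2$, and Theorem IV.1 completes the proof. ∎

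## References

[1] L. Ljung, *System Identification: Theory for the User*, 2nd ed., Prentice Hall, 1999.

[2] P. Van Overschee and B. De Moor, "A unifying theorem for three subspace system identification algorithms," *Automatica*, vol. 31, 1995.

[3] D. Bauer, "Asymptotic properties of subspace estimators," *Automatica*, vol. 41, 2005.

[4] J. He, I. Ziemann, C. R. Rojas, S. J. Qin, and H. Hjalmarsson, "Finite sample analysis of open-loop subspace identification methods," arXiv:2501.16639.

[5] W. E. Larimore, "Canonical variate analysis in identification, filtering, and adaptive control," in *Proc. IEEE Conf. Decision and Control*, 1990.

[6] P. Van Overschee and B. De Moor, "N4SID: Subspace algorithms for the identification of combined deterministic-stochastic systems," *Automatica*, vol. 30, 1994.

[7] M. Verhaegen, "Identification of the deterministic part of MIMO state space models given in innovations form from input-output data," *Automatica*, vol. 30, 1994.

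[8] S. J. Qin, W. Lin, and L. Ljung, "A novel subspace identification approach with enforced causal models," *Automatica*, vol. 41, 2005.

[9] M. Jansson, "Subspace identification and ARX modeling," in *Proc. IFAC Symp. System Identification*, 2003.

[10] A. Chiuso, "The role of vector autoregressive modeling in predictor-based subspace identification," *Automatica*, vol. 43, 2007.

[11] J. He, S. J. Qin, and H. Hjalmarsson, "Weighted null space fitting (WNSF): A link between the prediction error method and subspace identification," arXiv:2411.00506. See also arXiv:2510.02529.

[12] J. He, Y. Xu, Y. Ju, C. R. Rojas, and H. Hjalmarsson, "Range space or null space: Least-squares methods for the realization problem," arXiv:2505.19639.

[13] W. E. Larimore, "Statistical optimality and canonical variate analysis system identification," *Signal Processing*, vol. 52, 1996.

[14] D. Bauer, "Comparing the CCA subspace method to pseudo maximum likelihood methods in the case of no exogenous inputs," *J. Time Series Analysis*, vol. 26, 2005.

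[15] D. Bauer and L. Ljung, "Some facts about the choice of the weighting matrices in Larimore type of subspace algorithms," *Automatica*, vol. 38, 2002.

[16] A. Chiuso, "On the relation between CCA and predictor-based subspace identification," *IEEE Trans. Automatic Control*, vol. 52, 2007.

[17] A. Chiuso and G. Picci, "On the ill-conditioning of subspace identification with inputs," *Automatica*, vol. 40, 2004.

[18] M. Viberg, B. Wahlberg, and B. Ottersten, "Analysis of state space system identification methods based on instrumental variables and subspace fitting," *Automatica*, vol. 33, 1997.

[19] A. W. van der Vaart, *Asymptotic Statistics*, Cambridge University Press, 1998.

[20] P.-Å. Wedin, "Perturbation bounds in connection with singular value decomposition," *BIT*, vol. 12, 1972.

[21] S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.
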